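\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\title{How nearly can a planner respect all individuals' preferences under uncertainty?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Under uncertainty, an arbitrarily small disagreement in beliefs can put the Pareto principle in conflict with social rationality. This paper measures the size of the conflict without fixing a decision model. We ask the planner to follow unanimity only when everyone gains more than $\eps$. Under a regularity condition on individual preferences, we show that if a nondictatorial planner with a transitive, statewise monotone preference does so, then ex post welfare is within $C\eps$ of an additive criterion, and the individuals are, on weighted average, within $C\eps$ of expected utility with a common prior. The constant $C$ depends on neither the number of individuals nor the number of states. Consequently, the least tolerance that allows everyone to be respected equals, up to constant factors, the average distance of the individuals from a common-prior profile. Giving up social expected utility, completeness over acts, or utilitarianism can reduce it by at most a constant factor.
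\end{abstract}

\section{Introduction}

The Pareto principle asks society to agree with its members whenever they agree with one another. Under risk, it leads to the weighted utilitarianism of \citet{harsanyi1955}. Under uncertainty, it leads to an impossibility: a Subjective Expected Utility planner cannot apply it to individuals with diverse tastes and different beliefs without ignoring some of them (\citet{hylland1979,mongin1995,mongin1998}).

Later work has shown how little of expected utility is needed for this conclusion. \citet{gajdos2008} and \citet{zuber2016} admitted wide classes of ambiguity attitudes. \citet{mongin2015} derived additive welfare and a common prior from the Pareto principle and statewise dominance, with only continuity and monotonicity conditions on the orderings. \citet{danan2016} obtained an impossibility for Bewley preferences, and \citet{nakamura2025} extended it to the variational Bewley preferences of \citet{faro2015}. Nakamura stressed that the slightest difference between most plausible beliefs is enough, and asked whether a reasonable weakening of the principle restores a possibility.

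All of these theorems concern the exact principle. They give the same verdict on a society in which one person's belief is off by a millionth and on a society split in half. They also say nothing about a planner who is willing to make small errors. Such a planner might do far better by being averse to inequality or ambiguity, or by leaving some acts unranked. The exact theorems do not rule this out, and a compactness argument is of little help, since its bounds depend on the numbers of individuals and states.

This paper determines, up to constant factors, how much of the Pareto principle has to be given up. Individuals may have any monotone certainty equivalents that are Lipschitz and that treat one common event as uncertain. The planner's preference is transitive and satisfies statewise dominance with respect to an arbitrary continuous monotone ranking of outcomes. We say that $\eps$-Pareto holds if the planner follows unanimity whenever each individual's certainty equivalent rises by more than $\eps$.

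Our main result states that, unless the planner is close to a dictatorship, $\eps$-Pareto forces the whole society to be within $C\eps$ of a Bayesian utilitarian one. The social welfare function is nearly additive, the individuals are on weighted average nearly expected utility maximizers, and they nearly share a prior. The constant is independent of the size of the population and of the state space, and a converse holds. For example, suppose that individual $i$ has a Maxmin Expected Utility preference (\citet{gilboa1989}) with a set of priors $P_i$. Then the least tolerance at which some planner respects everyone is, up to constant factors,
\begin{equation*}
\min_{p}\ \frac1n\sum_{i=1}^n\ \max_{q\in P_i}\TV(q,p),
\end{equation*}
where $\TV$ is the total variation distance. Thus slight disagreement has a slight cost, and a few dissenters cost little in a large society. On the other hand, widespread disagreement or ambiguity has a cost that no choice of social criterion removes.

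The closest work is \citet{nascimento2025}, who proved that Harsanyi's theorem is stable under bounded violations of the Pareto conditions. There, the planner and the individuals are assumed to have mixture-preserving utilities, so that convex duality applies. In our problem no linear structure is given, and the main task is to construct it. \citet{hellman2013} related small gains from betting to almost common priors among Bayesian agents. \citet{mak1988} studied approximate separability, \citet{chambers2025} studied approximate axioms for a single decision maker, and \citet{mossel2012} proved a quantitative version of Arrow's theorem. A different response to the impossibility is to restrict the acts to which unanimity applies (e.g., \citet{gilboa2004,danan2016,pivato2024}). We keep all acts and restrict the size of the gains instead.

Technically, we prove a stability theorem, with a linear and dimension-free rate, for a generalized bisymmetry equation of the kind solved exactly by \citet{aczel1996}. Several ingredients are borrowed. We use the dyadic construction of \citet{aczel1948} in the self-similar form of \citet{derham1957}, and a variant of the subjective midpoints of \citet{ghirardato2003}. The passage from separability to bisymmetry is a quantitative form of an argument with the term condition from commutator theory (\citet{freese1987}). Independence of the dimensions rests on the theorem of \citet{kalton1983}, which \citet{brudnyi2000} applied to nearly affine functions on a cube.

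Section 2 describes the model. Section 3 states and proves the main theorem and two corollaries. Section 4 examines the assumptions and treats variational Bewley preferences, and Section 5 concludes.

\section{Setup}

Let $S$ be a finite state space and $N=\{1,\dots,n\}$ a set of $n\ge2$ individuals. Index $0$ refers to the planner. Outcomes form a set $X$, acts are maps $f:S\to X$, and outcomes are identified with constant acts. For a finite set $Z$, we write $\Delta(Z)$ for the probability vectors on $Z$ and $\one_A$ for the indicator of $A\subseteq Z$. The norm $\|\cdot\|$ is the supremum norm, and $\TV(q,p)=\max_{A\subseteq S}|q(A)-p(A)|$. For $E\subseteq S$, the symbol $tEr$ denotes the map equal to $t$ on $E$ and to $r$ elsewhere.

\begin{definition}[Individual Preferences]
Individual $i$ ranks acts by $V_i(f)=I_i(u_i\circ f)$, where $u_i:X\to[0,1]$ and $I_i:[0,1]^S\to[0,1]$ is nondecreasing with $I_i(t\one)=t$ for all $t$.
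\end{definition}

Thus $V_i(f)$ is the certainty equivalent of $f$ on the scale $u_i$. This scale may be vNM utility, but it may equally be money. We make two assumptions on the profile.

\begin{assumption}[Preference Diversity]\label{as:div}
The map $u=(u_1,\dots,u_n)$ sends $X$ onto $Q=[0,1]^N$.
\end{assumption}

\begin{assumption}[An Uncertain Event]\label{as:event}
There are $\kappa\in(0,\frac12]$ and $E\subseteq S$ such that, for each $i\in N$,
\begin{enumerate}[(i)]
\item $|I_i(a)-I_i(b)|\le\|a-b\|/\kappa$ for all $a,b\in[0,1]^S$; and
\item $M_i(t,r)=I_i(tEr)$ rises by at least $\kappa h$ when either argument rises by $h\ge 0$.
\end{enumerate}
\end{assumption}

Assumption \ref{as:div} follows from the diversity condition of \citet{nakamura2025} by keeping the outcomes whose utilities lie in $[0,1]$. Assumption \ref{as:event} requires no agreement about the likelihood of $E$. Part (ii) only says that nobody neglects $E$ or its complement.

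\begin{remark}[Models covered]\label{rem:models}
Assumption \ref{as:event} holds for Subjective Expected Utility, Maxmin, $\alpha$-Maxmin and variational preferences if all priors involved give $E$ a probability in $[\kappa,1-\kappa]$. It holds for Choquet preferences if the capacities of $E$ and $S\setminus E$ lie in this interval. No convexity or independence property is required. We call individual $i$ \emph{linear on bets} if there is $q_i$ such that $M_i(t,r)=q_it+(1-q_i)r$ whenever $t\ge r$. When $u_i$ is the vNM utility, this is true of all the models just listed except the variational one.
\end{remark}

\begin{definition}[Rational Planners]
A planner is \emph{rational} if her preference $\succsim_0$ over acts is reflexive and transitive, and
\begin{enumerate}[(i)]
\item her ranking of outcomes is represented by $W\circ u$, for some continuous nondecreasing $W:Q\to[0,1]$ with $W(t\one)=t$ for all $t$; and
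\item (statewise dominance) $f(s)\succsim_0g(s)$ for all $s\in S$ implies $f\succsim_0g$.
\end{enumerate}
For $\theta\in(0,1]$, she is \emph{$\theta$-nondictatorial} if $\max_{x\in Q}|W(x)-x_i|\ge\theta$ for every $i\in N$. She \emph{$\theta$-respects all individuals} if $W(\one_A)\ge\theta|A|/n$ for every $A\subseteq N$.
\end{definition}

The number $W(x)$ is the equally distributed equivalent of $x$. Utilitarian, prioritarian, rank-dependent and maximin criteria are all allowed. Over nonconstant acts, $\succsim_0$ need not be complete or continuous. To respect all individuals is to give each group an influence at least proportional to its size.

For $L\ge1$, let $\Phi_L$ be the compact set of increasing bijections $\varphi$ of $[0,1]$ such that $\varphi$ and $\varphi^{-1}$ are $L$-Lipschitz. For $\varphi\in\Phi_L$ and $p\in\Delta(S)$, put
\begin{equation*}
d(I;\varphi,p)=\sup_{a\in[0,1]^S}\Big|\varphi(I(a))-\sum_{s\in S}p(s)\varphi(a(s))\Big|\in[0,1].
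\end{equation*}
This is the distance of $I$ from expected utility with utility index $\varphi$ and prior $p$.

\section{Results}

We weaken the Pareto principle by giving it a tolerance $\eps\ge0$.

\begin{description}
\item[\bf $\eps$-Pareto.] For all acts $f$ and $g$, if $V_i(f)>V_i(g)+\eps$ for every $i\in N$, then $f\succ_0g$.
\end{description}

For $\eps=0$ this is the weak Pareto principle. Our main theorem describes the societies in which it holds for a small $\eps$.

\begin{theorem}\label{thm:main}
There are constants $L=L(\kappa)$ and $C=C(\kappa,\theta)$, independent of $N$ and $S$, with the following property. Suppose that Assumptions \ref{as:div} and \ref{as:event} hold and that a rational $\theta$-nondictatorial planner satisfies $\eps$-Pareto for some $\eps>0$. Then there exist $\alpha\in\Delta(N)$, $p\in\Delta(S)$ and $\varphi_0,\varphi_1,\dots,\varphi_n\in\Phi_L$ such that
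\begin{enumerate}[(i)]
\item $\big|\varphi_0(W(x))-\sum_{i\in N}\alpha_i\varphi_i(x_i)\big|\le C\eps$ for all $x\in Q$;
\item $\sum_{i\in N}\alpha_i\,d(I_i;\varphi_i,p)\le C\eps$; and
\item for all acts $f$ and $g$ whose utilities lie in $[2\eps,1-2\eps]$, the inequality $U(f)>U(g)+C\eps$ implies $f\succ_0g$, where
\begin{equation*}
U(f)=\sum_{s\in S}p(s)\sum_{i\in N}\alpha_i\varphi_i(u_i(f(s))).
\end{equation*}
\end{enumerate}
Moreover, $\varphi_i$ can be taken to be the identity for every $i\in N$ who is linear on bets.
\end{theorem}

Part (i) says that ex post welfare is nearly additive. Part (ii) says that the individuals who carry weight are nearly expected utility maximizers with a single prior. Part (iii) says that the planner nearly maximizes expected welfare under that prior. If weak Pareto holds exactly, letting $\eps\to0$ and using compactness gives (i) and (ii) with no error. This is the conclusion of \citet{mongin2015}, obtained here under our own regularity conditions.

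The theorem leads to an answer to the question in the title. Let $\eps^*(\theta)$ be the infimum of the $\eps>0$ for which some rational planner $\theta$-respects all individuals and satisfies $\eps$-Pareto. With $L$ as in Theorem \ref{thm:main}, let
\begin{equation*}
D=\min_{p\in\Delta(S),\ \varphi_1,\dots,\varphi_n\in\Phi_L}\ \frac1n\sum_{i\in N}d(I_i;\varphi_i,p).
\end{equation*}
Note that $D$ depends only on the individuals.

\begin{corollary}\label{cor:price}
Suppose that Assumptions \ref{as:div} and \ref{as:event} hold and $\theta\le1/L$. There is $C'=C'(\kappa,\theta)$ such that
\begin{equation*}
D/C'\le\eps^*(\theta)\le2LD.
\end{equation*}
The upper bound is achieved by an expected utility planner with additive ex post welfare.
\end{corollary}

\begin{proof}
Let a rational planner $\theta$-respect all individuals and satisfy $\eps$-Pareto. She is $(\theta/2)$-nondictatorial because $W(\one_{N\setminus\{i\}})\ge\theta/2$. Apply Theorem \ref{thm:main} and write $d_i=d(I_i;\varphi_i,p)$. Part (i) at $x=\one_A$ gives $\alpha(A)\ge\theta|A|/(Ln)-C\eps$. By part (ii),
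\begin{equation*}
C\eps\ge\sum_i\alpha_id_i=\int_0^1\alpha(\{i:d_i>t\})\,dt\ge\frac{\theta}{Ln}\sum_id_i-C\eps.
\end{equation*}
Hence $D\le2LC\eps/\theta$.

Conversely, take $p$ and $(\varphi_i)$ attaining $D$, and let the planner maximize $U$ with $\alpha_i=1/n$. She is rational, with $W(x)=\bar\varphi^{-1}(\frac1n\sum_i\varphi_i(x_i))$ for $\bar\varphi=\frac1n\sum_i\varphi_i$, and $W(\one_A)\ge|A|/(Ln)$. For every act, $|U(f)-\frac1n\sum_i\varphi_i(V_i(f))|\le D$. Thus, if $V_i(f)>V_i(g)+\eps$ for all $i$, then $U(f)-U(g)>\eps/L-2D$. So $\eps$-Pareto holds whenever $\eps\ge2LD$.
\end{proof}

In particular, the linear rate in Theorem \ref{thm:main} cannot be improved. For the standard models the bound is explicit.

\begin{corollary}\label{cor:meu}
Suppose that Assumptions \ref{as:div} and \ref{as:event} hold and every individual is linear on bets. For each $\theta\in(0,1]$ there is $C'=C'(\kappa,\theta)$ such that $D_1/C'\le\eps^*(\theta)\le2D_1$, where
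\begin{equation*}
D_1=\min_{p\in\Delta(S)}\frac1n\sum_{i\in N}\ \sup_{a\in[0,1]^S}|I_i(a)-p\cdot a|.
\end{equation*}
If $I_i(a)=\min_{q\in P_i}q\cdot a$ for a compact set $P_i\subseteq\Delta(S)$, the $i$th summand is $\max_{q\in P_i}\TV(q,p)$.
\end{corollary}

\begin{proof}
Repeat the last proof with $\varphi_1,\dots,\varphi_n$ equal to the identity. In the Maxmin case, the supremum of $p\cdot a-I_i(a)$ is $\max_{q\in P_i}\TV(q,p)$, and the supremum of $I_i(a)-p\cdot a$ is no larger.
\end{proof}

For two Bayesian individuals with priors $p_1$ and $p_2$, the least tolerance is therefore of order $\TV(p_1,p_2)$. For Maxmin individuals who share one set of priors, it is of the order of the diameter of that set, whatever the planner's own attitude to ambiguity.

\subsection{Three Lemmas on Means}

For $\kappa\in(0,\frac12]$, say that $H:[0,1]^2\to\mathbb R$ is \emph{$\kappa$-regular} if raising either argument by $h\ge0$ raises $H$ by an amount in $[\kappa h,h/\kappa]$. A \emph{$\kappa$-mean} is a $\kappa$-regular function $M$ with $M(t,t)=t$. Each $M_i$ is a $\kappa$-mean, and so is the arithmetic mean. Every $\kappa$-mean satisfies
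\begin{equation}\label{eq:inner}
M(t,r),\ M(r,t)\in[\,t+\kappa(r-t),\ r-\kappa(r-t)\,]\qquad\text{for }t\le r.
\end{equation}
If $H$ is $\kappa$-regular, let $H^\circ(t,r)$ be the unique $v$ with $H(v,v)=H(t,r)$. Then $H^\circ$ is a $(\kappa^2/2)$-mean.

The first lemma shows that a monotone map that nearly preserves means is nearly bi-Lipschitz.

\begin{lemma}\label{lem:reg}
Let $M$ and $M'$ be $\kappa$-means and $\Lambda=2/\kappa^4$. Let $\psi:[0,1]\to[0,1]$ be nondecreasing, with $|\psi(M(t,r))-M'(\psi(t),\psi(r))|\le\eta$ for all $t,r$. Put $\omega=\psi(1)-\psi(0)$.
\begin{enumerate}[(a)]
\item Whenever $0\le t\le t+h\le1$, we have $\omega h/\Lambda-\Lambda\eta\le\psi(t+h)-\psi(t)\le\Lambda\omega h+\Lambda\eta$.
\item If $\omega=1$, there is $\tilde\psi\in\Phi_{2\Lambda}$ with $\|\tilde\psi-\psi\|\le2\Lambda\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $[t,t+h]$ and $[r,r+k]$ be subintervals of $[0,1]$ with $0<h\le\kappa^2k$. Then $M(t+h,r)\le M(t,r+k)$. Applying $\psi$ gives $M'(\psi(t+h),\psi(r))\le M'(\psi(t),\psi(r+k))+2\eta$. Subtracting $M'(\psi(t),\psi(r))$, we obtain
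\begin{equation}\label{eq:exch}
\psi(t+h)-\psi(t)\le\kappa^{-2}\big(\psi(r+k)-\psi(r)\big)+2\eta/\kappa.
\end{equation}
The upper bound is trivial if $h>\kappa^2$. Otherwise, cut $[0,1]$ into $\lfloor\kappa^2/h\rfloor$ equal intervals. On one of them $\psi$ rises by at most $2\omega h/\kappa^2$, and we use it as $[r,r+k]$ in \eqref{eq:exch}. For the lower bound on a given interval $[r,r+k]$, cut $[0,1]$ into $\lceil1/(\kappa^2k)\rceil$ equal intervals. On one of them $\psi$ rises by at least $\omega\kappa^2k/2$, and we use it as $[t,t+h]$.

(b) Put $\delta=\Lambda\eta$. If $\delta>\frac12$, take the identity. Otherwise let $\rho(v)=\max\{v/\Lambda,\Lambda v\}$ for $v\in\mathbb R$, and $\hat\psi(t)=\inf_r\{\psi(r)+\rho(t-r)\}$. By (a), $\psi-\delta\le\hat\psi\le\psi$. Since $\rho$ is subadditive, $\hat\psi(t)-\hat\psi(t')\le\rho(t-t')$, so the slopes of $\hat\psi$ lie in $[1/\Lambda,\Lambda]$. Then $\tilde\psi=(\hat\psi-\hat\psi(0))/(\hat\psi(1)-\hat\psi(0))$ has the required properties.
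\end{proof}

The second lemma is a stable version of the characterization of quasi-arithmetic means by \citet{aczel1948}.

\begin{lemma}\label{lem:lin}
Let $K$ be a symmetric $\kappa$-mean such that, for all $t,v,w,r$,
\begin{equation}\label{eq:bis}
\big|K(K(t,v),K(w,r))-K(K(t,w),K(v,r))\big|\le\eta.
\end{equation}
Then there is $\varphi\in\Phi_{4/\kappa^4}$ with $|\varphi(K(t,r))-\frac12\varphi(t)-\frac12\varphi(r)|\le C\eta$ for all $t,r$, where $C$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
In this proof, $\approx$ denotes equality up to $C(\kappa)\eta$. For $e\in[0,1]$ let $R_e(t)=K(t,e)$. A \emph{word} of length $j$ is a composition of $j$ such maps.

We first show that long words contract. As $e=K(e,e)$, \eqref{eq:bis} gives $R_e(K(t,r))\approx K(R_e(t),R_e(r))$. By induction, each word $\sigma$ of length $j$ satisfies
\begin{equation*}
|\sigma(K(t,r))-K(\sigma(t),\sigma(r))|\le C_j\eta,
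\end{equation*}
with $C_j$ depending only on $j$ and $\kappa$. Since $\sigma(0)\le\sigma(e)\le\sigma(1)$, \eqref{eq:inner} yields
\begin{align*}
\sigma(R_e(1))-\sigma(R_e(0))&\le K(\sigma(1),\sigma(e))-K(\sigma(0),\sigma(e))+2C_j\eta\\
&\le(1-\kappa)(\sigma(1)-\sigma(0))+2C_j\eta.
\end{align*}
Fix $k$ with $\Lambda(1-\kappa)^k\le\frac12$. Every word $\sigma$ of length $k$ then has $\sigma(1)-\sigma(0)\le(1-\kappa)^k+C\eta$. By Lemma \ref{lem:reg}(a),
\begin{equation}\label{eq:contr}
|\sigma(t)-\sigma(r)|\le\tfrac12|t-r|+C\eta.
\end{equation}

Next, there is a nondecreasing $\gamma:[0,1]\to[0,1]$ fixing $0$ and $1$ such that
\begin{equation}\label{eq:gamma}
\gamma\big(\tfrac{t+b}2\big)=K(\gamma(t),b)\qquad\text{for }t\in[0,1],\ b\in\{0,1\}.
\end{equation}
Indeed, the nondecreasing maps fixing $0$ and $1$ form a complete lattice. The right side of \eqref{eq:gamma} defines an order-preserving operator on it, consistently at $\frac12$ because $K(1,0)=K(0,1)$. Tarski's theorem gives a fixed point.

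Given $t$ and $r$, write $t=(t'+b)/2$ and $r=(r'+b')/2$ with $t',r'\in[0,1]$ and $b,b'\in\{0,1\}$. Put $e=K(b,b')$. We claim that
\begin{equation}\label{eq:onestep}
K(\gamma(t),\gamma(r))\approx R_e\big(K(\gamma(t'),\gamma(r'))\big)\quad\text{and}\quad\gamma\big(\tfrac{t+r}2\big)\approx R_e\big(\gamma\big(\tfrac{t'+r'}2\big)\big).
\end{equation}
The first relation follows from \eqref{eq:bis} and \eqref{eq:gamma}. If $b=b'$, the second is \eqref{eq:gamma}. If $b\ne b'$, write $(t'+r')/2=(v+\beta)/2$ with $v\in[0,1]$ and $\beta\in\{0,1\}$. Then $e=K(1-\beta,\beta)$, and the right side of the second relation is
\begin{equation*}
K\big(K(\gamma(v),\beta),K(1-\beta,\beta)\big)\approx K\big(K(\gamma(v),1-\beta),\beta\big)=\gamma\big(\tfrac{v+1+\beta}4\big)=\gamma\big(\tfrac{t+r}2\big).
\end{equation*}

Let $\Gamma=\sup_{t,r}|K(\gamma(t),\gamma(r))-\gamma(\frac{t+r}2)|\le1$. Applying \eqref{eq:onestep} $k$ times produces the same word of length $k$ in both relations. By \eqref{eq:contr}, $\Gamma\le\frac12\Gamma+C\eta$, so $\Gamma\approx0$. Lemma \ref{lem:reg}(b) now gives $\tilde\gamma\in\Phi_{4/\kappa^4}$ with $\tilde\gamma\approx\gamma$. Take $\varphi=\tilde\gamma^{-1}$.
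\end{proof}

To state the third lemma, we attach a scale to any symmetric mean $K$. The maps $K(\cdot,0)$ and $K(\cdot,1)$ are increasing bijections from $[0,1]$ onto $[0,K(0,1)]$ and $[K(0,1),1]$. Hence the equations
\begin{equation}\label{eq:scale}
\psi(K(t,b))=\tfrac12\psi(t)+\tfrac12b\qquad\text{for }t\in[0,1],\ b\in\{0,1\}
\end{equation}
are the fixed point equation of a $\frac12$-contraction on the continuous nondecreasing maps that fix $0$ and $1$. We call the unique solution the \emph{scale} of $K$. The scale of the arithmetic mean is the identity. A family of means acts on pairs of vectors coordinate by coordinate.

We use the following theorem of \citet{kalton1983}. \emph{If $\nu$ is a real function on the subsets of a finite set with $|\nu(A\cup B)-\nu(A)-\nu(B)|\le\delta$ for all disjoint $A$ and $B$, then there is an additive signed set function $\mu$ with $\|\nu-\mu\|\le45\delta$.}

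\begin{lemma}\label{lem:kr}
Let $K=(K_z)_{z\in Z}$ be a finite family of symmetric means with scales $\psi_z$. Let $G:[0,1]^Z\to[0,1]$ satisfy $G(\zero)=0$, $G(\one)=1$ and $|G(K(x,y))-\frac12G(x)-\frac12G(y)|\le\eta$ for all $x,y$. Then there is $\alpha\in\Delta(Z)$ with $|G(x)-\sum_z\alpha_z\psi_z(x_z)|\le600\eta$ for all $x$.
\end{lemma}

\begin{proof}
Put $\delta=180\eta$; we may assume $\delta<1$. Let $\nu(A)=G(\one_A)$. For disjoint $A$ and $B$ we have $K(\one_A,\one_B)=K(\one_{A\cup B},\zero)$, so $|\nu(A\cup B)-\nu(A)-\nu(B)|\le4\eta$. Take an additive $\mu$ with $\|\nu-\mu\|\le\delta$. Because $0\le\nu\le1=\nu(Z)$, the negative part of $\mu$ has mass at most $\delta$, and the positive part has mass in $[1-\delta,1+\delta]$. Normalizing the positive part gives $\alpha\in\Delta(Z)$ with $|\nu(A)-\alpha(A)|\le3\delta$ for all $A$.

Let $R(x)=G(x)-\sum_z\alpha_z\psi_z(x_z)$. Each $x$ can be written as $K(x',\one_A)$. By \eqref{eq:scale}, $|R(x)|\le\frac12|R(x')|+\frac32\delta+\eta$. Hence $\|R\|\le3\delta+2\eta\le600\eta$.
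\end{proof}

We will also use an elementary observation. If $e_1,\dots,e_n$ are bounded functions, each vanishing at some point, and $\alpha\in\Delta(N)$, then
\begin{equation}\label{eq:sign}
\sum_i\alpha_i\|e_i\|\le\sum_i\alpha_i(\sup e_i-\inf e_i)\le2\sup_{y_1,\dots,y_n}\Big|\sum_i\alpha_ie_i(y_i)\Big|.
\end{equation}

\subsection{Proof of the Main Theorem}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}.]
Acts with the same utilities are indifferent for everyone, including the planner. By Assumption \ref{as:div}, we may thus identify outcomes with points of $Q$ and acts with matrices $a\in[0,1]^{N\times S}$. We write $a_i$ for the row of individual $i$, $a^s$ for the column of state $s$, and $V(a)=(I_i(a_i))_{i\in N}$.

Below, $C$ denotes constants that depend only on $(\kappa,\theta)$, and $\approx$ denotes equality up to $C\eps$, uniformly in all variables. The theorem is trivial once $C\eps\ge1$, so we may assume that $\eps$ is below any given positive threshold depending on $(\kappa,\theta)$.

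\medskip\noindent\textit{Step 1: Ex post welfare is nearly Lipschitz.}
Let $x\le x'$ and $y\le y'$ in $Q$ satisfy $W(x)=W(y)$ and $W(x')=W(y')$. Put $h=\min_i(x_i'-x_i)$ and $k=\max_i(y_i'-y_i)$. Every individual gains at least $\kappa h-k/\kappa$ when $xEy'$ is replaced by $x'Ey$, and also when $y'Ex$ is replaced by $yEx'$. If this number exceeded $\eps$, then $\eps$-Pareto and statewise dominance would give the cycle
\begin{equation*}
x'Ey\succ_0xEy'\sim_0yEx'\succ_0y'Ex\sim_0x'Ey.
\end{equation*}
So $\kappa h\le k/\kappa+\eps$. Taking either pair to consist of multiples of $\one$, we find that for all $x\le x'$,
\begin{equation}\label{eq:Wlip}
\kappa^2\min_i(x'_i-x_i)-\kappa\eps\ \le\ W(x')-W(x)\ \le\ \|x'-x\|/\kappa^2+\eps/\kappa.
\end{equation}
Comparing with $x\wedge y$ and $x\vee y$ gives $|W(x)-W(y)|\le\|x-y\|/\kappa^2+\eps/\kappa$ for all $x,y\in Q$.

\medskip\noindent\textit{Step 2: Ex ante and ex post evaluations nearly agree.}
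For $b\in[0,1]^S$, define $I_0(b)=W(I_1(b),\dots,I_n(b))$. By Step 1, $|I_0(b)-I_0(b')|\le C\|b-b'\|+C\eps$. We claim that for every act $a$,
\begin{equation}\label{eq:commute}
W(V(a))\approx I_0\big((W(a^s))_{s\in S}\big).
\end{equation}
Moving the entries of $a$ by at most $2\eps$ changes both sides by at most $C\eps$. So we may assume that all entries lie in $[2\eps,1-2\eps]$. For such acts, $\eps$-Pareto gives
\begin{equation}\label{eq:sandwich}
V(a)+2\eps\one\ \succ_0\ a\ \succ_0\ V(a)-2\eps\one.
\end{equation}
Let $\bar a$ give everyone $W(a^s)$ in state $s$. Then $\bar a\sim_0a$, and \eqref{eq:sandwich} also holds for $\bar a$. Hence $W(V(a)+2\eps\one)>W(V(\bar a)-2\eps\one)$, and likewise with $a$ and $\bar a$ exchanged. Step 1 gives $W(V(a))\approx W(V(\bar a))$, which is \eqref{eq:commute}.

Let $\hat M(t,r)=I_0(tEr)$. By \eqref{eq:Wlip}, raising either argument by $h$ raises $\hat M$ by an amount in $[\kappa^3h-\kappa\eps,\ h/\kappa^3+\eps/\kappa]$. With $\rho(v)=\max\{\kappa^3v,v/\kappa^3\}$, define
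\begin{equation*}
H(t,r)=\inf_{t',r'}\{\hat M(t',r')+\rho(t-t')+\rho(r-r')\}.
\end{equation*}
As in Lemma \ref{lem:reg}(b), $H$ is $\kappa^3$-regular and $H\approx\hat M$. Since $H(v,v)\approx v$, the mean $M_0=H^\circ$ satisfies $M_0\approx\hat M$. Applying \eqref{eq:commute} to the act $xEy$, with $M=(M_i)_{i\in N}$, we obtain
\begin{equation}\label{eq:compat}
W(M(x,y))\approx M_0(W(x),W(y))\qquad\text{for all }x,y\in Q.
\end{equation}

Call a family of means indexed by $N\cup\{0\}$ \emph{compatible} if it satisfies \eqref{eq:compat} and its members are $\kappa'$-means for some $\kappa'$ depending only on $\kappa$. Since means are Lipschitz, \eqref{eq:compat} extends to any expression built from a bounded number of applications of a compatible family.

\medskip\noindent\textit{Step 3: Every coalition is nearly separable.}
Let $(A,B)$ be any partition of $N$. We show that for all $x,x'\in[0,1]^A$ and $y,y'\in[0,1]^B$,
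\begin{equation}\label{eq:sep}
|W(x',y)-W(x',y')|\le C\,|W(x,y)-W(x,y')|+C\eps.
\end{equation}
Fix $k$ with $(1-\kappa)^k\le\frac12$. For $i\in N\cup\{0\}$, let $P_i(t,e)$ be the result of applying $M_i(\cdot,e)$ to $t$ a total of $k$ times. By \eqref{eq:inner}, $|P_i(t,e)-e|\le\frac12|t-e|$ for $i\in N$.

For $i\in A$, consider the continuous function $(e,e')\mapsto P_i(x_i,e)-P_i(x_i',e')$. At $(x_i,x_i')$ it equals $x_i-x_i'$. At $(x_i',x_i)$ it is zero or has the opposite sign. So it vanishes at some $(e_i,e_i')$. For $i\in B$, put $e_i=e_i'=0$. Then $P((x,z),e)=P((x',z),e')$ for every $z\in[0,1]^B$, and \eqref{eq:compat} gives
\begin{equation*}
P_0(W(x,z),W(e))\approx P_0(W(x',z),W(e')).
\end{equation*}
The slopes of $P_0$ in its first argument lie in $[1/C,C]$. Subtracting the relations for $z=y$ and $z=y'$ proves \eqref{eq:sep}.

\medskip\noindent\textit{Step 4: Two complementary coalitions have influence.}
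For $A\subseteq N$, let $\pi(A)$ be the largest change in $W$ that can be caused by changing only coordinates in $A$. The function $\pi$ is subadditive, with $\pi(\emptyset)=0$ and $\pi(N)=1$. Since $x$ and $x_i\one$ agree in coordinate $i$, nondictatorship gives $\pi(N\setminus\{i\})\ge\theta$ for all $i$.

Let $j$ be the least index with $\pi(\{1,\dots,j\})\ge\theta/2$. Put $A^*=\{1,\dots,j\}$ and $B^*=N\setminus A^*$. Then $\pi(B^*)\ge\pi(N\setminus\{j\})-\pi(\{1,\dots,j-1\})\ge\theta/2$. By monotonicity and \eqref{eq:sep}, and because $\eps$ is small, there is $c=c(\kappa,\theta)>0$ such that
\begin{equation}\label{eq:power}
W(\one,y)-W(\zero,y)\ge c\quad\text{and}\quad W(x,\one)-W(x,\zero)\ge c
\end{equation}
for all $x\in[0,1]^{A^*}$ and $y\in[0,1]^{B^*}$.

It follows that \emph{any $t,t'\in[0,1]$ with $|t-t'|\le c$ are the values of $W$ at two points that differ only on $A^*$}. To see this, let $t\le t'$. If $W(\zero,\one)\le t$, take $y=\one$. Otherwise choose $y$ with $W(\zero,y)=t$, by continuity. In both cases $W(\zero,y)\le t\le t'\le W(\one,y)$, and the intermediate value theorem applies to $W(\cdot,y)$. The same statement holds for $B^*$.

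\medskip\noindent\textit{Step 5: The social mean is nearly bisymmetric.}
Let $(M_i)_{i\in N\cup\{0\}}$ be any compatible family, and put $T_i(t,v,w,r)=M_i(M_i(t,v),M_i(w,r))$. We show that
\begin{equation}\label{eq:medial}
T_0(t,v,w,r)\approx T_0(t,w,v,r).
\end{equation}
Fix two pairs $(v,w)$ and $(v',w')$ at distance at most $c$, and let
\begin{equation*}
\Gamma(t,r)=|T_0(t,v,w,r)-T_0(t,v',w',r)|.
\end{equation*}
Suppose that $(t,r)$ and $(t',r')$ are also at distance at most $c$. By Step 4, realize $t,t'$ as values of $W$ at two points that differ only on $A^*$, and do the same for $r,r'$. Realize $v,v'$ at two points that differ only on $B^*$, and do the same for $w,w'$. Apply $(T_i)_{i\in N}$ to these points, using either $(t,r)$ or $(t',r')$ and either $(v,w)$ or $(v',w')$. The $A^*$-coordinates of the result depend only on the first choice, and the $B^*$-coordinates only on the second. So \eqref{eq:compat} and \eqref{eq:sep} give $\Gamma(t',r')\le C\Gamma(t,r)+C\eps$. Any two points of $[0,1]^2$ are joined by $\lceil1/c\rceil$ such moves. Hence, if $\Gamma$ vanishes at one point, then $\Gamma\approx0$ everywhere.

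Now let $\xi\le\zeta$. We have $T_0(\xi,\xi,\zeta,\zeta)=M_0(\xi,\zeta)=T_0(\xi,\zeta,\xi,\zeta)$. By monotonicity and continuity, for each $v\in[\xi,\zeta]$ there is a unique $w(v)\in[\xi,\zeta]$ with $T_0(\xi,v,w(v),\zeta)=M_0(\xi,\zeta)$. The function $w$ is $C$-Lipschitz, with $w(\xi)=\zeta$ and $w(\zeta)=\xi$. So the curve $(v,w(v))$ leads from $(\xi,\zeta)$ to $(\zeta,\xi)$ in at most $C$ steps of size at most $c$. For each step, the associated function $\Gamma$ vanishes at $(\xi,\zeta)$. Summing over the steps gives $T_0(t,\xi,\zeta,r)\approx T_0(t,\zeta,\xi,r)$ for all $t$ and $r$, which is \eqref{eq:medial}.

\medskip\noindent\textit{Step 6: Constructing the social scale.}
Return to the family of Step 2. For $i\in N\cup\{0\}$, define
\begin{equation*}
H_i(t,r)=M_i(M_i(1,t),M_i(r,0)),\qquad K_i=H_i^\circ,\qquad K_i^*(t,r)=K_i(t\wedge r,t\vee r).
\end{equation*}
The $K_i$ and $K_i^*$ are $\kappa'$-means for some $\kappa'=\kappa'(\kappa)$, and $K_i^*$ is symmetric. Set $L=4/\kappa'^4$.

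Write $K$ and $K^*$ for the families indexed by $N$. If $z=K(x,y)$, then $H_i(x_i,y_i)=H_i(z_i,z_i)$ for all $i\in N$. By \eqref{eq:compat}, $H_0(W(x),W(y))\approx H_0(W(z),W(z))$, and therefore $W(z)\approx K_0(W(x),W(y))$. Thus $(K_i)_{i\in N\cup\{0\}}$ is compatible.

Step 5 for $(M_i)$ gives $H_0(t,r)\approx H_0(r,t)$, so $K_0^*\approx K_0$. Step 5 for $(K_i)$ then shows that $K_0^*$ satisfies \eqref{eq:bis} with $\eta=C\eps$. Let $\varphi_0\in\Phi_L$ be the function that Lemma \ref{lem:lin} provides for $K_0^*$, and put $F=\varphi_0\circ W$. Then
\begin{equation}\label{eq:jensen}
F(K(x,y))\approx\tfrac12F(x)+\tfrac12F(y)\qquad\text{for all }x,y\in Q.
\end{equation}

\medskip\noindent\textit{Step 7: Aggregating utilities.}
We first replace $K$ by $K^*$ in \eqref{eq:jensen}. Given $x$ and $y$, let $A=\{i:x_i\le y_i\}$ and $B=N\setminus A$. Since $K(x_A,x_A)=x_A$, two uses of \eqref{eq:jensen} give
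\begin{equation*}
F(x_A,K(x_B,y_B))\approx\tfrac12F(x_A,x_B)+\tfrac12F(x_A,y_B)\approx F(x_A,K(y_B,x_B)).
\end{equation*}
By \eqref{eq:sep}, the two outer terms remain close when $x_A$ is replaced by $K(x_A,y_A)$. This says that $F(K(x,y))\approx F(K^*(x,y))$.

Let $\psi_i$ be the scale of $K_i^*$. Lemma \ref{lem:kr} yields $\alpha\in\Delta(N)$ with $F(x)\approx\sum_i\alpha_i\psi_i(x_i)$. Put $e_i(t,r)=\psi_i(K_i^*(t,r))-\frac12\psi_i(t)-\frac12\psi_i(r)$. Then $\sum_i\alpha_ie_i(x_i,y_i)\approx0$ for all $x$ and $y$, so $\sum_i\alpha_i\|e_i\|\approx0$ by \eqref{eq:sign}. Lemma \ref{lem:reg}(b) gives $\varphi_i\in\Phi_L$ with $\|\varphi_i-\psi_i\|\le L\|e_i\|$. Hence $F(x)\approx\sum_i\alpha_i\varphi_i(x_i)$, which is (i).

If $i$ is linear on bets, then $M_i(1,t)\ge q_i\ge M_i(r,0)$, so $H_i(t,r)=q_i^2+q_i(1-q_i)(t+r)$. In this case $K_i$ is the arithmetic mean, $e_i=0$, and $\varphi_i=\psi_i$ is the identity.

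\medskip\noindent\textit{Step 8: Aggregating beliefs.}
For $i\in N\cup\{0\}$ and $b\in[0,1]^S$, let $J_i(b)=\varphi_i(I_i(\varphi_i^{-1}\circ b))$. Apply $\varphi_0$ to \eqref{eq:commute} with $a_i=\varphi_i^{-1}\circ b_i$. Using (i) on both sides, together with the Lipschitz estimate for $I_0$, we get
\begin{equation}\label{eq:pexider}
\sum_{i\in N}\alpha_iJ_i(b_i)\approx J_0\Big(\sum_{i\in N}\alpha_ib_i\Big)\qquad\text{for all }b_1,\dots,b_n\in[0,1]^S.
\end{equation}
Let $\lambda=\alpha(A^*)$. By (i) and \eqref{eq:power}, and because $\eps$ is small, both $\lambda$ and $1-\lambda$ are at least $c/(2L)$. Exchanging $A^*$ and $B^*$ if necessary, assume $\lambda\le\frac12$. In \eqref{eq:pexider}, take $b_i=b/\lambda$ on $A^*$ and $b_i=b'/(1-\lambda)$ on $B^*$. Comparing with the cases $b'=\zero$ and $b=\zero$ gives
\begin{equation}\label{eq:cauchy}
J_0(b+b')\approx J_0(b)+J_0(b')\qquad\text{for }b\in[0,\lambda]^S,\ b'\in[0,1-\lambda]^S.
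\end{equation}
Let $m=\lceil1/\lambda\rceil\le C$. Repeated use of \eqref{eq:cauchy} gives $J_0(b)\approx mJ_0(b/m)$ for $b\in[0,1-\lambda]^S$. Splitting $b$ as $\lambda b+(1-\lambda)b$ and using \eqref{eq:cauchy} twice more extends this to all $b\in[0,1]^S$. Hence, for all $b,b'\in[0,1]^S$,
\begin{equation*}
J_0\big(\tfrac{b+b'}2\big)\approx mJ_0\big(\tfrac b{2m}\big)+mJ_0\big(\tfrac{b'}{2m}\big)\approx\tfrac m2J_0\big(\tfrac bm\big)+\tfrac m2J_0\big(\tfrac{b'}m\big)\approx\tfrac12J_0(b)+\tfrac12J_0(b').
\end{equation*}
Lemma \ref{lem:kr}, now with $Z=S$ and arithmetic means, yields $p\in\Delta(S)$ with $J_0(b)\approx p\cdot b$. Substituting in \eqref{eq:pexider} gives $\sum_i\alpha_i(J_i(b_i)-p\cdot b_i)\approx0$ for all $b_1,\dots,b_n$. Each summand vanishes at $b_i=\zero$, so \eqref{eq:sign} gives (ii).

Finally, let $f$ and $g$ be as in (iii). Step 1, (i) and (ii) show that $F(V(f)-2\eps\one)\approx U(f)$ and $F(V(g)+2\eps\one)\approx U(g)$. If $U(f)>U(g)+C\eps$ with $C$ large enough, then \eqref{eq:sandwich} gives
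\begin{equation*}
f\succ_0V(f)-2\eps\one\succ_0V(g)+2\eps\one\succ_0g.\qedhere
\end{equation*}
\end{proof}

\section{Discussion}

We now explain why the assumptions are there, and then turn to incomplete individual preferences.

\subsection{The Role of the Assumptions}

Nondictatorship cannot be dropped, since a planner who adopts $V_1$ is rational and satisfies weak Pareto at every profile. The next example shows that Assumption \ref{as:event}(ii) cannot be dropped either.

\begin{example}
Let $I_i(a)=\min_sa(s)$ for all $i$, and let the planner rank acts by $\min_{i,s}u_i(f(s))$. She is rational and $1$-nondictatorial, and she satisfies $\eps$-Pareto for every $\eps$. However, $W(\one_A)=0$ for every proper subset $A$ of $N$. Applying part (i) of Theorem \ref{thm:main} to a nonempty proper subset and its complement would give $1\le2C\eps$, which fails for small $\eps$.
\end{example}

The same calculation shows that, under Assumption \ref{as:event}, a planner with a maximin ex post criterion needs a tolerance of at least $1/(2C)$, even if all individuals are Bayesians with the same prior.

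The average in part (ii) cannot be replaced by a maximum. If $n-1$ individuals are Bayesians with a common prior, then $D\le1/n$ whatever the last individual's preference is. By Corollary \ref{cor:price}, all $n$ can be respected at a tolerance of $2L/n$.

\subsection{Variational Bewley Preferences}

Theorem \ref{thm:main} requires individuals to have certainty equivalents, so it does not cover the incomplete preferences in \citet{nakamura2025}. In that paper ex post welfare is utilitarian. For such welfare functions, a direct duality argument determines the least tolerance up to a factor of four, without Assumption \ref{as:event}.

Let $c_i:\Delta(S)\to[0,+\infty]$ be convex and lower semicontinuous with minimum $0$, and put $B_i(a)=\min_q\{q\cdot a+c_i(q)\}$ for $a\in\mathbb R^S$. Individual $i$ weakly prefers $f$ to $g$ when $B_i(u_i\circ f-u_i\circ g)\ge0$. Accordingly, $\eps$-Pareto now requires $f\succ_0g$ whenever $B_i(u_i\circ f-u_i\circ g)>\eps$ for all $i$. For $\alpha\in\Delta(N)$, define
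\begin{equation*}
\bar c_i(p)=\min_{q\in\Delta(S)}\{c_i(q)+\TV(q,p)\},\qquad\delta=\min_{p\in\Delta(S)}\sum_{i\in N}\alpha_i\bar c_i(p)\in[0,1].
\end{equation*}

\begin{proposition}\label{prop:vb}
Suppose that Assumption \ref{as:div} holds and that the planner's ex post welfare is $W(x)=\sum_i\alpha_ix_i$. If statewise dominance and $\eps$-Pareto hold, then $\eps\ge\delta/2$. Conversely, if $\eps\ge2\delta$, some expected utility planner with this $W$ satisfies $\eps$-Pareto.
\end{proposition}

\begin{proof}
By the minimax theorem, $\bar c_i(p)=\max_{a\in[0,1]^S}\{B_i(a)-p\cdot a\}$. Each $B_i$ is concave and continuous. A second use of the minimax theorem therefore gives $a_1,\dots,a_n\in[0,1]^S$ with $\sum_i\alpha_i(B_i(a_i)-a_i(s))\ge\delta$ for all $s$. Let $f$ give individual $i$ the utilities $(\one+a_i)/2$, and let $x_i=(1+B_i(a_i)-\delta)/2\in[0,1]$. Statewise dominance gives $x\succsim_0f$. By concavity, $B_i(u_i\circ f-x_i\one)\ge\delta/2$ for all $i$. So $\eps$-Pareto fails if $\eps<\delta/2$.

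For the converse, let the planner use a prior $p$ that attains $\delta$. Suppose that $B_i(b_i)>\eps$ for all $i$, where $b_i=u_i\circ f-u_i\circ g\in[-1,1]^S$. If $q$ attains $\bar c_i(p)$, then
\begin{equation*}
p\cdot b_i\ge q\cdot b_i-2\TV(q,p)>\eps-2\bar c_i(p).
\end{equation*}
Hence $\sum_i\alpha_i\,p\cdot b_i>\eps-2\delta\ge0$.
\end{proof}

We have $\delta=0$ exactly when the sets $c_i^{-1}(0)$ of the individuals with $\alpha_i>0$ have a common point. This is Nakamura's condition on most plausible beliefs. Proposition \ref{prop:vb} shows that when it fails only slightly, everyone can keep a positive weight at a correspondingly slight loss of unanimity. The lower bound does not use the transitivity of $\succsim_0$.

\section{Concluding Remarks}

We have shown that the conflict between the Pareto principle and social rationality has a definite size. Up to factors that do not depend on the population or the state space, it is the average distance of the individuals from expected utility with a common prior. A utilitarian Bayesian planner attains this size up to such a factor, so more flexible social criteria offer no substantial escape.

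Three questions remain open. First, our constants are large and we have not tried to optimize them; their true dependence on $\kappa$ and $\theta$ is unknown. Second, we do not know whether the common event in Assumption \ref{as:event} can be replaced by a separate event for each individual. Third, we have treated arbitrary ex post welfare with complete individual preferences, and incomplete individual preferences with utilitarian ex post welfare. Combining the two would require a new argument, because our proof relies on placing each act between two nearby constant acts.

\end{document}
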